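# The Crane Beach property, level by level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paperman proved that finite-degree predicates can be eliminated from two-variable definitions of languages with a neutral letter, without increasing quantifier alternation. We extend this in two directions. For finite-degree predicates, we eliminate them from any first-order sentence while preserving the number of variables, the alternation and the quantifier rank simultaneously. For *arbitrary* numerical predicates, we determine exactly when elimination preserves the fragment. For every number k ≥ 2 of variables, it does so for sentences with at most m quantifier blocks if and only if m ≤ 2.

## 1. Setting and results

A word of length n over a finite alphabet A is a structure on [n] = {0,…,n−1}, with the order and one unary predicate per letter. A letter e is *neutral* for a language if inserting or deleting e never changes membership. The *reduct* of a word is obtained by deleting every e.

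A *numerical predicate* is a family of relations P_n ⊆ [n]^r, and Arb is the class of all of them. The subclass Fin consists of those of the form P_n = P ∩ [n]^r, where each integer occurs in only finitely many tuples of P ⊆ ℕ^r.

Formulas are in negation normal form and may use equality and truth constants. A formula is Σ_m if the quantifiers along each branch form a word in ∃\*∀\*∃\*⋯, with m factors. The class Π_m is dual, and BΣ_m consists of the Boolean combinations of Σ_m sentences. A superscript k restricts formulas to k reusable variables, with k = ∞ meaning no restriction. Thus BΣ²_m is the level FO²_m of the two-variable alternation hierarchy. We count blocks, so level m has m−1 alternations.

A fragment 𝔉 **collapses over** a class 𝒩 of predicates if every neutral-letter language in 𝔉[<,𝒩] is in 𝔉[<]. This is the Crane Beach property, with the fragment preserved.

### Previous results

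- Paperman [7] proved that every FO²_m collapses over Fin.
- Cadilhac and Paperman [3] proved that FO collapses over Fin. Their proof passes through regularity and the parity lower bound, and does not control the alternation or the rank.
- Barrington, Immerman, Lautemann, Schweikardt and Thérien [2] proved that BΣ_1 collapses over Arb and that FO does not.
- Barloy, Cadilhac, Paperman and Zeume [1] proved that every *regular* neutral-letter language in Σ_2[Arb] is in Σ_2[<]. This does not cover Boolean combinations, whose constituents need not be regular or have a neutral letter.

### New results

**Theorem 1.** Let φ ∈ FO[<,Fin] define a language with a neutral letter. The same language is defined by some ψ ∈ FO[<] such that the quantifier sequence on each branch of ψ, variable names included, is a subsequence of that on some branch of φ.

In particular Σ^k_m, Π^k_m and BΣ^k_m collapse over Fin for all k and m, with no increase in quantifier rank.

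This contains the collapse theorems of both [7] and [3] for Fin.

**Theorem 2.** Let 2 ≤ k ≤ ∞ and m ≥ 1. Then **BΣ^k_m collapses over Arb if and only if m ≤ 2.** More precisely:

- **(a)** Σ_2 and BΣ_2 collapse over Arb.
- **(b)** FO²_2 collapses over Arb.
- **(c)** Every neutral-letter language in FO²[<] is in Σ²_3[Arb].
- **(d)** Σ³_3[Arb] contains a nonregular neutral-letter language.

Part (a) removes the regularity hypothesis from [1] and extends the result to the Boolean closure. In particular it proves the neutral-letter form of Straubing's conjecture, as formulated in [1], for BΣ_2. Parts (b) and (c) determine exactly the levels at which Fin can be replaced by Arb in Paperman's theorem. Part (d) is an economical version of the counterexample in [2].

We do not decide whether FO² as a whole collapses over Arb, a question tied to linear-size circuits for addition [7]. Part (c) shows that such a collapse cannot preserve levels.

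## 2. Tools

We use Ramsey's theorem and Higman's lemma. We also use the Erdős–Rado sunflower lemma: among M distinct sets of size at most d, there are Ω_d(M^{1/d}) whose pairwise intersections all equal one set, the *core*. Their differences with the core are the *petals*.

We need four facts about logic with order alone.

**(F1)** Every language in Σ_2[<] is a finite union of *monomials* A_0\* a_1 A_1\* ⋯ a_r A_r\*, with A_i ⊆ A (see [8]). Monomials are definable in Σ³_2[<] by reusing variables. Similarly, languages in BΣ_1[<] are Boolean combinations of subword conditions, and so lie in BΣ²_1[<].

**(F2)** FO²[<] ⊆ Σ_2[<] [9].

**(F3)** A *ranker* is a sequence of instructions "go to the next a" or "go to the previous a". It starts left of the word if its first instruction is "next", and right of the word otherwise. For each L ∈ FO²[<] there is q such that membership in L depends only on which rankers of length at most q are defined and on the relative order of their endpoints. Moreover, the hierarchy FO²_m[<] is strict [10].

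**(F4)** The syntactic monoid of a language in FO[<] is finite and satisfies x^ω = x^{ω+1} for some integer ω. By [6], such a language is in FO²_2[<] if and only if its syntactic monoid satisfies

$$(xyz)^\omega(xy)^\omega(z'xy)^\omega=(xyz)^\omega(yx)^\omega(z'xy)^\omega .$$

The strictness in (F3) is witnessed by neutral-letter languages. Indeed, adjoining a fresh neutral letter preserves definability at each level, by relativizing quantifiers. It preserves non-definability, by restricting to the original alphabet.

The first assertion of Theorem 2 follows from (a)–(d). For m = 1, use [2] and (F1). For m = 2, use (b) when k = 2, and (a) with (F1) when k ≥ 3. For m ≥ 3, use (c) with strictness when k = 2, and (d) when k ≥ 3.

## 3. Proof of Theorem 1

As in [7, 3], we place the letters far apart. We do so in an elementary extension, where the padded word splits into parts that no finite-degree predicate connects.

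Let φ define L and have quantifier rank q. It uses finitely many finite-degree predicates. So there is a strictly increasing t: ℕ → ℕ such that any tuple of these predicates with an entry below t(i) has all its entries below t(i+1).

By compactness, the structure consisting of (ℕ,<), t and these predicates has an elementary extension containing elements α_0, α_1, … and ν with

$$\alpha_0>j,\qquad \alpha_{i+1}>\alpha_i+j,\qquad \nu>t(\alpha_i)\qquad(i,j\in\mathbb N).$$

Define initial segments

$$C_i=\{x : x<t(\alpha_i-j)\text{ for all }j\in\mathbb N\}.$$

By the choice of t, a tuple that meets C_i lies inside C_i. Also t(α_i) ∈ C_{i+1}∖C_i.

For i < j and a ∈ A, let B_{i,j,a} be the structure induced on C_j∖C_i, in the signature of φ, with the letter a at t(α_i) and e elsewhere. Let S_j be the structure on [0,ν)∖C_j labelled entirely by e.

Colour the pair i < j by the rank-q types of S_j and of all the B_{i,j,a}. There are finitely many colours. By Ramsey's theorem we may pass to a subsequence on which the colour is constant. Then there are structures B_a and S such that B_{i,i+1,a} ≡_q B_a and S_i ≡_q S for all i ≥ 1. Let P be C_1 labelled by e.

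Given u = u_1⋯u_h, let W_u be the structure on [0,ν) with u_i at t(α_i) and e elsewhere. Consider the statement

> for all x_1 < ⋯ < x_h < y, the word of length y with u_i at x_i and e elsewhere satisfies φ.

This is a first-order statement about the numerical structure. It holds if u ∈ L, and the same statement with ¬φ holds if u ∉ L. By elementarity, u ∈ L if and only if W_u ⊨ φ.

Write + for ordered sum, in which no relation other than < connects different summands. Then

$$W_u=P+B_{1,2,u_1}+\dots+B_{h,h+1,u_h}+S_{h+1}.$$

Ordered sums preserve ≡_q, by playing the Ehrenfeucht–Fraïssé games on the summands separately. Hence

$$u\in L\iff M(u):=P+B_{u_1}+\dots+B_{u_h}+S\models\varphi .$$

It remains to evaluate φ on M(u) by a formula on u. An element of M(u) is either an element of P or S, or a pair (i,p) with p ∈ B_{u_i}. Let δ map variables into the disjoint union of P, S and the B_a. For each subformula θ we define a formula θ^δ on u. A variable x with δ(x) ∈ P ∪ S stands for that element. A variable x with δ(x) ∈ B_a ranges over positions labelled a and stands for (x,δ(x)).

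Given δ, the truth of a literal depends only on the order and equalities among the positions involved. So it translates to a quantifier-free formula from a fixed finite list. The translation commutes with ∧ and ∨. Put

$$(\exists y\,\theta)^\delta=\bigvee_{p\in P\cup S}\theta^{\delta[y\mapsto p]}\ \vee\ \bigvee_{a\in A}\ \bigvee_{p\in B_a}\exists y\,\bigl(a(y)\wedge\theta^{\delta[y\mapsto p]}\bigr),$$

and treat ∀ dually. By induction, once repetitions are removed, each θ has only finitely many translations and these disjunctions are finite. The translation of φ defines L. Along a branch, each quantifier is either kept or dropped, as required. ∎

## 4. Level two: proof of Theorem 2(a)

A set D ⊆ A^n is *d-local* if it is defined by a conjunction of constraints, each reading at most d positions. A Π_1[Arb] formula with its free variables fixed defines a d-local set, where d depends only on the formula. So for suitable d ≥ 1, a Σ_2[Arb] sentence defines on each length n ≥ 1 a union of at most n^d sets that are d-local.

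Let supp(w) be the set of positions of w not labelled e. Let w|X be obtained by replacing all letters outside X by e. Call w ∈ D *stable in D* if there is M ⊆ supp(w), with |M| ≤ d², such that

$$w|X\in D\quad\text{whenever}\quad M\subseteq X\subseteq\operatorname{supp}(w).$$

The next lemma develops an idea from [1]: a family of words is small if some positions nearly determine others.

**Lemma 3.** A d-local set D ⊆ A^n contains O(n^{h−d−1}) unstable words with support of size h. The implied constant depends only on h, d and A.

*Proof.* For every v ∉ D fix a violated constraint, and let Q(v) be the set of positions it reads.

Let w ∈ D be unstable, and let M ⊆ supp(w) have size at most d². There is X with M ⊆ X ⊆ supp(w) and w|X ∉ D. Put Q = Q(w|X) and M′ = M ∪ (Q ∩ X). Since w ∈ D, the set Q is not contained in X. Hence |M′| ≤ |M|+d−1.

The words w|M′ and w|X agree on Q, so w|M′ ∉ D. Since w satisfies the constraint fixed for w|M′, there is a position

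$$p\in Q(w|M')\cap(\operatorname{supp}(w)\setminus M').$$

Replace M by M′ ∪ {p}. Each round adds at most d positions, so starting from M = ∅ we can perform d+1 rounds.

List the positions of supp(w), with their letters, in the order in which they were added, putting the unused positions last. At d+1 places in the list, the position is one of at most d possibilities determined by the preceding entries. The list determines w, and there are at most 2^h |A|^h d^{d+1} n^{h−d−1} such lists. ∎

Let L have neutral letter e and be defined by a Boolean combination of Σ_2[Arb] sentences φ_1,…,φ_t. Choose a common d and put B = A∖{e}.

Call a subset of [n] *bad* if it is the support of an unstable member of one of the at most tn^d local sets involved. By Lemma 3 there are O(n^{h−1}) bad sets of size h. Thus, for fixed N, a random N-element subset of [n] has no bad subset with probability 1−O(1/n).

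Apply Ramsey's theorem inside such a set. For every ℓ we obtain an n and an ℓ-element set Y ⊆ [n] such that:

- Y has no bad subset;
- on words of length n supported in Y, the truth of each φ_i depends only on the reduct.

Let K_{i,ℓ} ⊆ B^{≤ℓ} be the set of reducts accepted by φ_i in this way. By diagonalization, pass to a sequence of ℓ along which the membership of each word in each K_{i,ℓ} is eventually constant. Call the limit languages K_i. Since e is neutral, L ∩ B\* is the given Boolean combination of the K_i. Stability gives:

> (∗) Every u ∈ K_i has at most d² positions such that every subword of u retaining them belongs to K_i.

To see this, take ℓ large enough that membership has stabilized for all words of length at most |u|, and place u on Y.

We show that (∗) implies K_i ∈ Σ_2[<]. For a_1,…,a_r ∈ B with r ≤ d², let G be the set of tuples (u_0,…,u_r) such that v_0a_1v_1⋯a_rv_r ∈ K_i for all subwords v_j of u_j. This set is downward closed in the componentwise subword order. By Higman's lemma its complement has finitely many minimal elements.

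Hence there is a Σ_2[<] sentence saying that some positions x_1 < ⋯ < x_r carry a_1,…,a_r and that the tuple of the r+1 remaining factors is in G. By (∗), the finite disjunction of these sentences defines K_i.

These sentences only test for subwords over B and never mention e, so their truth on A\* depends only on the reduct. Their Boolean combination therefore defines L. If L is defined by a single Σ_2 sentence, we obtain a single Σ_2[<] sentence. ∎

## 5. Level two with two variables: proof of Theorem 2(b)

With two variables, a quantified subformula has at most one free variable. The universal subformulas therefore give only *linearly* many local properties. We construct a word with many insertion points such that none of these properties depends on two of them.

Sunflowers were used against local constraints in [4, 1]. The need for rapidly growing scales is analogous to the lower bound for range queries in [11].

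### 5.1 The combinatorial statement

Fix d ≥ 1. A *block* is a word over {a,b,c,e} consisting of three zones of length d+1. The first zone contains at most one a, the second at most one b, and the third at most one c. All other letters are e. The *type* of a block is its reduct, and ε denotes the empty word.

A *pattern* prescribes the letters at no more than d positions of a block. It leaves a position free in each zone, so:

> (P) A pattern satisfied by a block of type ε, a or b is satisfied by a block of type ab. A pattern satisfied by a block of type ab is satisfied by a block of type abc.

**Proposition 4.** Fix C, d and R. For each power of two n, let 𝓕_n be a family of at most Cn properties of words made of n+1 blocks, each property being d-local. Then for some n there is a word whose block types are

$$abc,\dots,abc,\ \varepsilon,\dots,\varepsilon,\ ab,\dots,ab,$$

with R distinguished blocks of type ε, called *ports*, such that the following holds. As the ports range over all blocks of types ε, a and b, each F ∈ 𝓕_n depends on at most one port.

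We prove this in §§5.2–5.3. Index the blocks by 0,…,n. A *scale vector* is a tuple s = (s_1 < ⋯ < s_R) of positive integers. For n ≥ 2^{s_R}, an *experiment* is a pair E = (s,ℓ) with 0 ≤ ℓ < n and

$$\ell \bmod 2^{s_i}<2^{s_i-1}\qquad(1\le i\le R).$$

There are n/2^R experiments for each s. The *ports* of E are p_1,…,p_R, where p_i is the least multiple of 2^{s_i} exceeding ℓ. Thus

$$2^{s_i-1}<p_i-\ell\le 2^{s_i},\tag{1}$$

and ℓ < p_1 < ⋯ < p_R ≤ n. The *gap* of E is the interval (ℓ,p_R].

The random *background* of E assigns blocks independently to all indices other than the ports:

- a uniform block of type abc at each index at most ℓ;
- the block of type ε at each non-port index in the gap;
- a uniform block of type ab at each index beyond p_R.

A *filling* assigns blocks of type ε, a or b to the ports. Given a background, F *sees* a port if its value differs on two fillings that differ only there.

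### 5.2 A sunflower estimate

Consider a set of experiments for the same n, each with one marked port. Call it *tame* if the marked ports are distinct and one of the following holds:

1. the gaps are pairwise disjoint;
2. the gaps are nested, and whenever gap(E) ⊆ gap(E′), every port of E′ in gap(E) is a port of E.

**Lemma 5.** There is κ = κ(d,R) such that, for every d-local F, every tame set of size M has a member in which F sees the marked port with probability at most κM^{−4}.

*Proof.* Implied constants depend only on d and R, and we may assume M is large. Let η be the least of the M probabilities, and assume η > 0.

Independently for each member E, sample a background x_E conditioned on F seeing the marked port. By a fixed rule, choose fillings y_E and y′_E that differ only at that port, with F true on (x_E,y_E) and false on (x_E,y′_E).

Record the letters read by the first constraint violated by (x_E,y′_E). This gives a *term* T_E, which is a set of at most d pairs (index, pattern) with distinct indices. It has the following properties:

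- Any word satisfying T_E violates F.
- The marked index occurs in T_E, and (x_E,y_E) satisfies all the other pairs of T_E.
- By (P), each of its patterns is satisfiable by type abc. Those at indices beyond ℓ_E are satisfiable by type ab.

The marked indices are distinct, so each term occurs for at most d members. The sunflower lemma gives Ω(M^{1/d}) members whose terms form a sunflower with some core Z. Discard the at most d members whose marked index occurs in Z.

There are boundedly many patterns, so each index occurs in boundedly many petals. We can therefore keep a constant fraction of the members so that their petals have pairwise disjoint index sets. For each remaining E, the word (x_E,y_E) satisfies Z.

Call a set of at most d pairs *available for E* if it uses no port of E and the unconditioned background of E satisfies it with positive probability. That probability is then at least ρ = (d+1)^{−3d}. We claim that for some remaining E, the petals of Ω(M^{1/d}) other members are available.

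*Disjoint gaps.* Order the remaining members from left to right. By averaging, some E in the right half has a gap meeting at most d petals from the left half. Take any other member E′ of the left half. Each index of its petal is either at most ℓ_E, or beyond the gap of E and hence beyond ℓ_{E′}. So this petal is available.

*Nested gaps.* Take E with the smallest gap, and ignore the at most R petals that use one of its ports. Consider the petal of any other member E′. Its indices outside gap(E) are handled as before. An index inside gap(E) lies in gap(E′) and is not a port of E′, so its pattern is satisfied by the block of type ε. This proves the claim.

Fix an integer τ = Ω(M^{1/d}) for which the claim always provides τ petals.

Now consider any member E, and any subset Z′ of a term of another member. There are at most 2^d M such sets Z′. Suppose there are τ terms of other members that contain Z′ and whose differences with Z′ are available for E and have disjoint index sets. In that case fix one list of τ such differences, *without looking at x_E*. Call E *unlucky* if, for some Z′ that has a list, x_E satisfies none of the listed differences.

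Condition on the backgrounds of the other members. Under the unconditioned background of E, the differences in a list are satisfied independently. The conditioning on x_E multiplies probabilities by at most 1/η. Hence

$$\Pr[E\text{ is unlucky}]\le 2^dM(1-\rho)^\tau/\eta .$$

However, some member is always unlucky. For the E and Z of the claim, a list exists. If x_E satisfied a listed difference, then (x_E,y_E) would satisfy a whole term and violate F.

Summing over E gives η ≤ 2^d M²(1−ρ)^τ = O(M^{−4}). ∎

### 5.3 Choosing the scales

Fix i < j. Let q(F,E) be the probability that F sees both p_i and p_j in the experiment E, and put

$$Q^{ij}_n(s)=\frac1n\sum_{F\in\mathcal F_n}\sum_\ell q(F,(s,\ell)).$$

Write g = 2^{s_i}. Among any M experiments with vector s, at least M/g have distinct ports p_i. Among those, at least √(M/g) have either pairwise different p_R or the same p_R. Marked at p_i, they form a tame set, with disjoint gaps in the first case and nested gaps in the second.

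By Lemma 5, the M-th largest value of q(F,(s,ℓ)) is therefore at most κg²/M². Since ∑_{M≥1} min(η, κg²/M²) ≤ 2g√(κη), we obtain

$$\sum_\ell q(F,(s,\ell))\le 2g\sqrt{\kappa\,\max_\ell q(F,(s,\ell))}.\tag{2}$$

In particular Q^{ij}_n(s) is bounded in n. There are countably many triples (i,j,s), so we may restrict n to a subsequence along which every Q^{ij}_n(s) converges. Call the limit Q^{ij}(s).

**Lemma 6.** Fix i < j and s_1,…,s_i. Then Q^{ij}(s) → 0 as s_{i+1} → ∞, uniformly in the later entries of s.

*Proof.* Suppose not. Then there are ξ > 0 and vectors s¹, s², … with the given first i entries such that s^{h+1}_{i+1} > s^h_R and Q^{ij}(s^h) > ξ for all h.

Choose η > 0 with 2Cg√(κη) ≤ ξ/2. Call F *heavy at h* if q(F,E) ≥ η for some experiment E with vector s^h. By (2), for each h and all large n, a fraction at least δ = ξ/(4Cg√κ) of 𝓕_n is heavy at h.

For uniform F ∈ 𝓕_n, consider the distribution of the set {h : F is heavy at h}. Along a subsequence these distributions converge weakly to a probability measure on {0,1}^ℕ. Under this measure each h is present with probability at least δ. By the reverse Fatou lemma the infinite sets have measure at least δ, so the support contains an infinite set H. Consequently:

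> For every finite H_0 ⊆ H, there are n and a single F ∈ 𝓕_n that is heavy at all h ∈ H_0.

Take a long initial segment H_0 of H, such an F, and experiments E_h = (s^h,ℓ_h) witnessing heaviness. Fix M with κM^{−4} < η. By Lemma 5, no M of these experiments form a tame set when marked at p_i, or when marked at p_j.

Suppose h < h′ and ℓ_{h′} ≤ ℓ_h. The right end of gap(E_{h′}) is a multiple of 2^{s^h_R}. So either the two gaps are disjoint, or gap(E_h) ⊂ gap(E_{h′}). In the second case, consider a port p_r(E_{h′}) lying in gap(E_h). It equals p_r(E_h) if r ≤ i, and it equals p_R(E_h) if r > i. Thus the port condition in the definition of tameness holds.

It follows that experiments sharing the same ℓ form a tame set when marked at p_j, since those marks are distinct by (1). So fewer than M experiments share any ℓ.

Now repeatedly keep the least remaining h and discard all other remaining h′ with

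$$\ell_h-g\le\ell_{h'}\le p_R(E_h).$$

This step discards at most M(g+2^{s^h_R}+1) indices. By induction, the r-th kept index has a bound independent of H_0, n and F. So if H_0 is long enough, we keep at least M² experiments.

For kept h < h′, either ℓ_{h′} > p_R(E_h) or ℓ_{h′} < ℓ_h−g. Hence the kept experiments have distinct ports p_i, and any two of their gaps are disjoint or nested. Among M² such intervals, M are pairwise disjoint or M form a chain. Marked at p_i, these experiments are tame, a contradiction. ∎

*Proof of Proposition 4.* Set s_1 = 1. By Lemma 6, choose s_2,…,s_R successively so that Q^{ij}(s) < 2^{−R}R^{−2} for all i < j.

For large n, take a uniform experiment with vector s and a random background. The expected number of triples (F,i,j) with i < j such that F sees p_i and p_j is 2^R ∑_{i<j} Q^{ij}_n(s) < 1. Some outcome has no such triple. ∎

### 5.4 Deriving the identity

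Let L have neutral letter e and be a Boolean combination of Σ²_2[Arb] sentences φ_1,…,φ_t. By Theorem 2(a), L ∈ FO[<], so (F4) applies. We first show that the syntactic monoid of L satisfies

$$(xyz)^\omega(xy)^\omega=(xyz)^\omega\,y\,(xy)^\omega.\tag{3}$$

**Certificates.** Each φ_i is built using ∧, ∨ and ∃ from numerical literals, letter literals, and Π_1 formulas beginning with ∀. The last two kinds have at most one free variable. On words of length N, instantiating them at every position gives O(N) properties, each d-local for a fixed d.

If φ_i holds on a word, fix its existential witnesses and the disjuncts used. This yields boundedly many of these properties that hold on the word and together imply φ_i on length N. Call them a *certificate*. Increase d so that certificates have at most d members.

**Encoding.** Suppose (3) fails. Then there are words u, v, α, β, γ such that exactly one of

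$$u(\alpha\beta\gamma)^\omega(\alpha\beta)^\omega v,\qquad u(\alpha\beta\gamma)^\omega\beta(\alpha\beta)^\omega v\tag{4}$$

belongs to L. Pad α, β and γ with e to a common length μ ≥ 1. Let σ be the morphism sending a, b, c, e to α, β, γ, e^μ. For a word w of n+1 blocks, put

$$\widehat w=u(\alpha\beta\gamma)^\omega\,\sigma(w)\,(\alpha\beta)^\omega v .$$

Its length depends only on n and is O(n). Each of its letters depends on at most one letter of w. So our properties pull back to a family 𝓕_n of O(n) properties of w, each d-local.

Apply Proposition 4 with R = (t+1)(td+1), obtaining a word w_0. Split its ports into t+1 consecutive groups of size td+1.

**An alternating chain.** We construct w_1,…,w_{t+1}. Whenever a sentence φ_i first holds on one of ŵ_0, ŵ_1, …, we record a certificate for it. At most td properties are ever recorded, and each depends on at most one port.

At step j, choose a port in the j-th group from the right on which no property recorded so far depends. Obtain w_j from w_{j−1} by placing there a block of type b if j is odd, and of type a if j is even.

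All recorded properties remain true, so the set of true sentences never shrinks. But by x^ω = x^{ω+1}, the word ŵ_j is syntactically equivalent to the first word in (4) for even j, and to the second for odd j. So the set of true sentences changes at every step. It grows strictly t+1 times, which is impossible. This proves (3).

The reversal of L is also in FO²_2[Arb]. Applying (3) to it and renaming variables gives

$$(xy)^\omega(z'xy)^\omega=(xy)^\omega\,x\,(z'xy)^\omega .$$

Together, the two identities give

$$(xyz)^\omega(xy)^\omega(z'xy)^\omega=(xyz)^\omega\,y(xy)^\omega x\,(z'xy)^\omega=(xyz)^\omega(yx)^\omega(z'xy)^\omega .$$

By (F4), L ∈ FO²_2[<]. ∎

## 6. Level three: proofs of Theorem 2(c) and (d)

We use circuits of bounded depth whose inputs are constants and tests "w_i ∈ A′", for A′ ⊆ A. Gates are binary AND and OR gates, and *large* AND and OR gates of unbounded fan-in. A circuit has *type Σ_m* if the large gates on each path from the output form a word in ∨\*∧\*∨\*⋯, with m factors. Type Π_m is dual.

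The next lemma is the translation of [5], with alternation tracked and with a three-variable variant.

**Lemma 7.** A bounded-depth circuit family of type Σ_3 defines a language in Σ²_3[Arb] if it has O(n) gates, and in Σ³_3[Arb] if it has O(n^{3/2}) gates.

*Proof.* In the first case, split the nodes into boundedly many groups of size at most n, and name the nodes in each group by positions. We use induction on depth. For each group and each Γ ∈ {Σ_j, Π_j} with 1 ≤ j ≤ 3, we construct a Γ-formula that evaluates node x whenever its subcircuit has type Γ and at most that depth. Numerical predicates describe the kind of each node and the wiring.

Take Γ = Σ_j. An input, a binary gate or a large OR is evaluated by existentially quantifying the position read or the predecessors. A large AND has type Π_{j−1}, and is evaluated by universally quantifying its predecessors. The case Π_j is dual. Two variables suffice, since the current node can be forgotten once a predecessor is selected. The empty word is handled separately using the sentence ∃x (x=x) or its negation.

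In the second case, put b = ⌊√n⌋ and name nodes within each group by pairs (x, z mod b). To pass to a predecessor, quantify y subject to ⌊y/b⌋ = z mod b, and then requantify z with the same kind of quantifier. The old name is now (x, ⌊y/b⌋) and the new name is (z, y mod b). The wiring is a ternary predicate. ∎

We also use the following **chain construction**. Suppose we want to test whether w has a factorization in K_1⋯K_r, for bounded r, whose factors occupy intervals from a family 𝓘. For each j and x, use a large OR expressing that the prefix of length x has such a factorization in K_1⋯K_j. Feed it one binary AND for each I ∈ 𝓘 ending there. This AND combines the gate for the preceding prefix with the test w[I] ∈ K_j. The construction adds O(|w|+|𝓘|) gates and no large AND.

### Proof of (c)

Let L ∈ FO²[<] have a neutral letter, and take q from (F3). Padding with e, assume n = b². Cut the input into b consecutive *rows* of length b.

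A *row ranker* starts outside the word and performs at most q instructions of the form "go to the nearest row strictly to the right (or left) that contains a". Every defined ranker of length at most q ends in a row reached by a row ranker: omit its steps that stay within a row.

Deleting all rows not reached by a row ranker therefore preserves which rankers of length at most q are defined, and their relative order. By (F3), it preserves membership in L. The shortened word has length O(b).

The statement that an instruction leads from row y to row y′ is the conjunction of a large OR and a large AND of inputs. The statement that it is undefined at y is a large AND. Composing these steps by large ORs of binary ANDs, we compute all statements

G_{r,y}: "row ranker r ends at y",

where y may also be the value "undefined". This takes type Σ_2 and O(b²) gates in total. The dual circuits compute the negations with type Π_2.

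When r is defined, the j-th letter of the row it reaches belongs to A′ if and only if

$$\bigwedge_{y\in[b]}\bigl(\neg G_{r,y}\ \vee\ w_{yb+j}\in A'\bigr).$$

All these tests together have type Π_2 and use O(b²) gates.

There are boundedly many possibilities for which row rankers are defined and how their endpoints are ordered. Each possibility has a type Σ_2 test with O(b²) gates, using ORs over pairs of endpoints. Under each possibility, the tests just displayed give the letters of the shortened word.

By (F1) and (F2), L is a finite union of monomials. Apply the chain construction to the shortened word, using all O(b²) intervals. Each factor test is an AND of letter tests, so it has type Π_2. Taking the disjunction over the possibilities gives a circuit of type Σ_3 with O(n) gates. Lemma 7 finishes the proof. ∎

### Proof of (d)

Following [2], we use a counter. Let A = {0,…,9,#,e}. Let K consist of the words with reduct

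$$\#\,(u_0\#u_1\#\cdots u_{10^r-1}\#)^h\qquad(r,h\ge1),$$

where u_i is the r-digit decimal expansion of i. The letter e is neutral. The prefixes #0^r# have distinct residuals, so K is nonregular. We show that its complement is in Σ³_3[Arb].

On length n ≥ 1, put λ = ⌊log_{10} n⌋+1. Members of K of this length have r < λ. Let Δ = {0,…,9,e}, and let N_s be the set of words in Δ\* with exactly s digits. A word of length n is outside K exactly when it belongs to one of the following languages. Here f, f′, f″ range over digits and 0 ≤ s,s′ < λ.

- **Wrong format:** e\*, e\*#e\*, e\*fA\*, A\*fe\*, A\*#e\*#A\*, or A\*N_λA\*.
- **Unequal lengths:** A\*#N_s#N_{s′}#A\* with s ≠ s′.
- **Wrong first or last number:** e\*#Δ\*fA\* with f ≠ 0, or A\*fΔ\*#e\* with f ≠ 9.
- **Wrong digit with a carry:** A\*#N_s f {9,e}\*#N_s f′A\* with f′ ≢ f+1 (mod 10).
- **Wrong digit without a carry:** A\*#N_s fΔ\*f″Δ\*#N_s f′A\* with f″ ≠ 9 and f′ ≠ f.

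Let 𝓘 consist of the intervals in [n] that are prefixes or suffixes of dyadic intervals, including the empty ones. Then |𝓘| = O(n log n), and every interval is a concatenation of two members of 𝓘.

Split each starred factor in two, and replace N_s by the union of the products N_jN_{s−j}. This leaves polylogarithmically many concatenations of bounded length, whose factors may be required to occupy intervals in 𝓘. Single letters, starred factors and N_0 are tested by one AND.

To test N_s for 1 ≤ s ≤ λ, we use standard perfect hashing. A random map [n] → [s] is bijective on a given s-element set with probability s!/s^s ≥ exp(−s). By a union bound, some family of O(exp(s)·s log n) maps contains such a bijection for every s-element set.

An interval has exactly s digits if and only if, for some map in this family, every value v ∈ [s] is taken by exactly one digit position of the interval. "At least one" is a large OR of inputs. "At most one" says that, for every bit of the binary position index, either no such position has a 0 there or no such position has a 1. Each alternative is a large AND of inputs.

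Adding the test that # is absent gives a type Σ_3 circuit for N_s with exp(λ)·(log n)^{O(1)} = O(n^{0.44}) gates. The chain construction then gives a type Σ_3 circuit for the complement of K with n^{1.44}(log n)^{O(1)} = O(n^{3/2}) gates. Lemma 7 finishes the proof. ∎
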